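\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Quat}{\mathbb{H}}
\newcommand{\Sphere}{\mathbb{S}}
\newcommand{\opL}{\mathfrak{L}}
\newcommand{\sloc}{\mathrm{sloc}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}

\numberwithin{equation}{section}

\begin{document}

\title[The multiplier theorem on quaternionic spheres]{A short proof of the sharp multiplier theorem on quaternionic spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the Mihlin--H\"ormander theorem of Ahrens, Cowling, Martini and M\"uller for the sub-Laplacian on the unit sphere of $\Quat^n$, with the sharp index $(4n-1)/2$.
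The weighted Plancherel estimate behind the theorem is derived from a pointwise gradient identity and an integration by parts.
Jacobi polynomials and their recurrence relations are not used, and the classical Poisson kernel supplies the spectral multiplicities.
\end{abstract}

\maketitle

\section{Introduction}

By H\"ormander's theorem, a function of the Laplacian on $\R^d$ is bounded on $L^p$, $1<p<\infty$, as soon as it has more than $d/2$ derivatives in $L^2$, uniformly at all scales. For a sub-Laplacian, general arguments replace $d$ by the larger homogeneous dimension. Hebisch \cite{He} and M\"uller and Stein \cite{MSt} discovered that on Heisenberg groups the topological dimension is nevertheless the right one. Such results depend on special features of the operator (see the recent preprint \cite{Thr} for two-step groups with a larger threshold), and on spheres they have been proved through a detailed study of eigenfunctions. We show that, on quaternionic spheres, very little needs to be known about the eigenfunctions.

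Fix an integer $n\geq 2$. Let $\Quat$ denote the quaternions, with imaginary units $e_1,e_2,e_3$. Scalars act on $\Quat^n$ from the left, and $\langle x,y\rangle=\sum_j x_j\overline{y_j}$, so that $\Re\langle x,y\rangle$ is the Euclidean inner product of $\Quat^n\cong\R^{4n}$. Write $\Sphere$ for the unit sphere of $\Quat^n$ and $\sigma$ for its normalised surface measure. The horizontal space at $x\in\Sphere$ is the orthogonal complement of $\Quat x$, that is,
\[
H_x=\{\xi\in\Quat^n : \langle \xi,x\rangle=0\},
\]
and $\nabla_H f(x)$ is the component in $H_x$ of the gradient of $f$. The sub-Laplacian $\opL$ is determined by
\begin{equation}\label{eq:form}
\int_\Sphere (\opL f)\,g\,d\sigma=\int_\Sphere \nabla_H f\cdot\nabla_H g\,d\sigma
\qquad (f,g\in C^\infty(\Sphere)).
\end{equation}
The vector fields $T_\nu f(x)=\frac{d}{dt}\big|_{t=0}f(\exp(-te_\nu)x)$, $\nu=1,2,3$, generate rotations and form an orthonormal basis of the complement of $H_x$ in the tangent space. Thus, if $\Delta_\Sphere$ is the nonnegative Laplace--Beltrami operator,
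\[
\opL=\Delta_\Sphere-\Gamma,\qquad \Gamma=-(T_1^2+T_2^2+T_3^2).
\]
The operator $\opL$ is nonnegative and essentially self-adjoint, and $F(\opL)$ is defined by the spectral theorem.

Let $L^2_s$ be the $L^2$ Sobolev space of order $s$ on $\R$. Choose a nonzero $\chi\in C_c^\infty((0,\infty))$ and put
\[
\|F\|_{L^2_{s,\sloc}}=\sup_{t\geq0}\|F(t\,\cdot)\,\chi\|_{L^2_s}.
\]
Up to equivalence, this norm is independent of $\chi$. Our aim is to prove the two main theorems of Ahrens, Cowling, Martini and M\"uller \cite[Theorems 1.1 and 1.2]{ACMM}.

\begin{thm}\label{thm:MH}
Let $s>(4n-1)/2$ and $1<p<\infty$. For every Borel function $F:\R\to\C$ that is continuous on $(0,\infty)$ and has finite $L^2_{s,\sloc}$ norm,
\[
\|F(\opL)\|_{L^1\to L^{1,\infty}}\leq C_s\|F\|_{L^2_{s,\sloc}},
\qquad
\|F(\opL)\|_{L^p\to L^p}\leq C_{s,p}\|F\|_{L^2_{s,\sloc}}.
\]
\end{thm}

\begin{thm}\label{thm:cpt}
Let $s>(4n-1)/2$ and $1\leq p\leq\infty$. For every continuous $F\in L^2_s$ with support in $[-1,1]$,
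\[
\sup_{t>0}\|F(t\opL)\|_{L^p\to L^p}\leq C_s\|F\|_{L^2_s}.
\]
\end{thm}

The index $(4n-1)/2$ is half the dimension of $\Sphere$, and it cannot be lowered \cite{MMN}. The corresponding theorems on $\mathrm{SU}(2)$ and on complex spheres are due to Cowling and Sikora \cite{CS} and to Cowling, Klima and Sikora \cite{CKS}.

We start from the same two general results as \cite{ACMM}. The first is finite propagation speed for sub-Laplacians \cite{Me,CM}: if $\varrho(x,y)$ is the infimum of the lengths of the horizontal curves from $x$ to $y$, then
\begin{equation}\label{eq:fps}
\supp\cos(r\sqrt{\opL})f\subseteq\{x : \varrho(x,\supp f)\leq r\}
\qquad (r>0,\ f\in L^2(\Sphere)).
\end{equation}
The second is the abstract multiplier theorem of Cowling and Sikora \cite[Theorem 3.6]{CS}, which we quote in the form given in \cite[Theorems 2.1 and 2.2]{CCMS}. Here $K_T$ is the integral kernel of an operator $T$.

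\begin{thm}[\cite{CS,CCMS}]\label{thm:abstract}
Let $(X,\delta,\mu)$ be a bounded metric measure space with balls $B(y,r)$, let $A$ be a nonnegative self-adjoint operator on $L^2(X)$, let $W\geq0$ be a symmetric weight on $X\times X$, and let $d\geq1$. Assume the following, uniformly in $y\in X$ and $r>0$.
\begin{enumerate}[label=(\alph*)]
\item\label{h:doubling} $\mu(B(y,2r))\lesssim\mu(B(y,r))$.
\item\label{h:weight} $\int_{B(y,r)}W(x,y)^{-1}\,d\mu(x)\lesssim\min\{r^d,1\}$.
\item\label{h:sobolev} $\mu(B(y,r))^{1/2}\,\|(1+r^2A)^{-k}\|_{L^2\to L^\infty}\leq C_k$ for all large integers $k$.
\item\label{h:fps} $\supp\cos(r\sqrt A)f\subseteq\{x : \delta(x,\supp f)\leq r\}$ for all $f\in L^2(X)$.
\item\label{h:plancherel} For all integers $N\geq1$ and bounded Borel functions $G$ supported in $[0,N]$,
\[
\esssup_{y\in X}\int_X|K_{G(\sqrt A)}(x,y)|^2\,W(x,y)\,d\mu(x)
\lesssim N^{d-1}\sum_{j=1}^N\sup_{[j-1,j]}|G|^2.
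\]
\end{enumerate}
Let $s>d/2$ and let $G$ be a bounded Borel function. Then the weak type $(1,1)$ norm of $G(\sqrt A)$ is at most $C_s\|G\|_{L^2_{s,\sloc}}$, and its norm on $L^p$, $1<p<\infty$, is at most $C_{s,p}\|G\|_{L^2_{s,\sloc}}$. If $\supp G\subseteq[-1,1]$, then also $\|G(t\sqrt A)\|_{L^p\to L^p}\leq C_s\|G\|_{L^2_s}$ for all $t>0$ and $1\leq p\leq\infty$.
\end{thm}

The problem is to verify these hypotheses with $d$ close to the topological dimension $4n-1$, although small balls have volume $r^{4n+2}$. For $x,y\in\Sphere$, set
\[
\delta(x,y)=|1-\langle x,y\rangle|^{1/2},\qquad
\varpi(x,y)=(1-|\langle x,y\rangle|^2)^{1/2}.
\]
The weight $\varpi$ is that of \cite{CKS,ACMM}, and the next statement is the counterpart of \cite[Proposition 1.4]{ACMM}.

\begin{prp}\label{prp:est}
The function $\delta$ is a metric on $\Sphere$. For each $\alpha\in[0,3)$, hypotheses \ref{h:doubling}--\ref{h:plancherel} hold on $(\Sphere,\delta,\sigma)$ with $A=\opL$, $W=\varpi^\alpha$ and $d=4n+2-\alpha$.
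\end{prp}

The difficulty lies in \ref{h:plancherel}. In \cite{ACMM}, the joint eigenspaces of $\Delta_\Sphere$ and $\Gamma$ are built from complex spherical harmonics by means of ladder operators. The polynomials invariant under the stabiliser of a point are then classified, and two recursions are solved to express the zonal harmonics through Jacobi polynomials. A recurrence relation gives the five-diagonal matrix of multiplication by $\varpi^4$. This matrix is compared with its diagonal, the diagonal is estimated, and fractional powers are reached by interpolation. On complex spheres, \cite{CCMS} avoids the formula for zonal harmonics, but still computes the matrix of the weight, by decomposing tensor products of representations.

We compute neither the zonal harmonics nor this matrix. The point is that \emph{every} smooth function $f$ of $\langle x,y\rangle$ satisfies
\begin{equation}\label{eq:key}
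\varpi(x,y)^2\sum_{\nu=1}^3|T_\nu f(x)|^2\leq|\nabla_Hf(x)|^2.
\end{equation}
An integration by parts then shows that such a function, if it has frequency $\ell$ for $\sqrt\Gamma$ and frequency at most $N$ for $\sqrt\opL$, is concentrated where $\varpi\lesssim N/\ell$. This argument, given in Section \ref{s:zonal}, takes the place of Sections 3 and 4 of \cite{ACMM}. Beyond it we need only the eigenvalues and an upper bound for their multiplicities, which we read off from the theory of ordinary spherical harmonics in Section \ref{s:harmonics}. The two are combined in Section \ref{s:plancherel}, and the remaining hypotheses are checked in Section \ref{s:multiplier}. No result of \cite{ACMM} is assumed.

The idea of controlling a weight times a vertical derivative by the sub-Laplacian is not new. It goes back to Hebisch \cite{He} for groups of Heisenberg type, and Martini and Sikora \cite{MSi} used it for Grushin operators. The closest precedent is the work of Casarino, Ciatti and Martini \cite{CCM1,CCM2} on spherical Grushin operators, where such ``Riesz-type bounds'' are combined with refined pointwise estimates for ultraspherical polynomials. In cylindrical coordinates, \eqref{eq:key} is reflected in the formula of Baudoin and Wang \cite[Proposition 2.2]{BW} for the radial part of $\opL$. What we add is that, on quaternionic spheres, this elementary inequality makes the analysis of special functions unnecessary.

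\subsection*{Notation}
We write $\N=\{0,1,2,\dots\}$. The constants implied by $\lesssim$ and $\simeq$ may depend on $n$ and on exponents such as $\alpha$, $k$ and $s$, but never on points, radii, frequencies or multipliers. The norm of $L^2(\Sphere)$ is $\|\cdot\|_2$. The group of unit quaternions is $S^3$, with normalised measure $dc$, and the sets $\{cx : c\in S^3\}$ are called the fibres of $\Sphere$.

\section{Spherical harmonics on the sphere and on its fibres}\label{s:harmonics}

All the spectral information that we use is contained in the following proposition, where
\[
I=\{(a,b)\in\N^2 : a\geq b\}.
\]
The decomposition itself is well known \cite{JW,ACMM}; the indices $(h,m)$ of \cite{ACMM} are $(a+b,b)$.

\begin{prp}\label{prp:spectrum}
The space $L^2(\Sphere)$ is the orthogonal sum of finite-dimensional spaces $E_{a,b}$ of smooth functions, $(a,b)\in I$, such that:
\begin{enumerate}[label=(\roman*)]
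\item on $E_{a,b}$, the operator $\Gamma$ acts as the scalar $(a-b)(a-b+2)$, and $\opL$ as
\[
\lambda_{a,b}=4a(b+n-1)+4nb;
\]
\item the orthogonal projection onto $E_{a,b}$ has kernel $Z_{a,b}(\langle x,y\rangle)$, where $Z_{a,b}$ is a polynomial on $\Quat\cong\R^4$, and for all $y\in\Sphere$
\[
\|Z_{a,b}(\langle\cdot,y\rangle)\|_2^2=Z_{a,b}(1)\leq(a+1)^{2n}(b+1)^{2n-3}.
\]
\end{enumerate}
\end{prp}

We recall some classical facts \cite[\S IV.2]{SW}. The projection $P_h$ onto the spherical harmonics of degree $h$ on $\Sphere$, on which $\Delta_\Sphere=h(h+4n-2)$, has kernel $z_h(\Re\langle x,y\rangle)$. The polynomials $z_h$ are generated by the Poisson kernel:
\begin{equation}\label{eq:poisson}
\sum_{h\in\N}t^hz_h(\cos\theta)=\frac{1-t^2}{(1-2t\cos\theta+t^2)^{2n}}.
\end{equation}
On $S^3$, the eigenvalue in degree $\ell$ is $\ell(\ell+2)$, and the corresponding polynomial is given by $\zeta_\ell(\cos\theta)=(\ell+1)\sin((\ell+1)\theta)/\sin\theta$.

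\begin{proof}[Proof of Proposition \ref{prp:spectrum}]
The curves $t\mapsto\exp(-te_\nu)c$ are unit-speed great circles of $S^3$ that meet orthogonally at $c$. Hence $\Gamma$ acts on each fibre as the Laplace--Beltrami operator of $S^3$. The operator
\[
\Pi_\ell f(x)=\int_{S^3}\zeta_\ell(\Re c)\,f(cx)\,dc
\]
acts on each fibre as the projection onto the harmonics of degree $\ell$. Since $\sigma$ is an average of the uniform measures on the fibres, the $\Pi_\ell$ are mutually orthogonal projections on $L^2(\Sphere)$ with sum the identity. They commute with the $P_h$, because $x\mapsto cx$ is a rotation. So $L^2(\Sphere)$ is the orthogonal sum of the ranges of the projections $\Pi_\ell P_h$, on which
\begin{equation}\label{eq:eigen}
\Gamma=\ell(\ell+2),\qquad \opL=h(h+4n-2)-\ell(\ell+2).
\end{equation}

The kernel of $\Pi_\ell P_h$ is $Z(\langle x,y\rangle)$, where $Z$ is the polynomial
\[
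Z(q)=\int_{S^3}\zeta_\ell(\Re c)\,z_h(\Re(cq))\,dc.
\]
As this is the kernel of an orthogonal projection, $\|Z(\langle\cdot,y\rangle)\|_2^2=Z(1)$. The angle $\theta=\arccos\Re c$ has density $\frac2\pi\sin^2\theta$ on $[0,\pi]$, and $2\sin((\ell+1)\theta)\sin\theta=\cos(\ell\theta)-\cos((\ell+2)\theta)$. Therefore
\[
Z(1)=\frac{\ell+1}{2\pi}\int_{-\pi}^{\pi}z_h(\cos\theta)\,\bigl(e^{-i\ell\theta}-e^{-i(\ell+2)\theta}\bigr)\,d\theta.
\]
In the variables $u=te^{i\theta}$ and $v=te^{-i\theta}$, the right-hand side of \eqref{eq:poisson} is
\[
\Phi(u,v)=\frac{1-uv}{(1-u)^{2n}(1-v)^{2n}}=\sum_{a,b\in\N}\phi_{a,b}\,u^av^b,
\]
say, so that $z_h(\cos\theta)=\sum_{a+b=h}\phi_{a,b}\,e^{i(a-b)\theta}$. It follows that $Z(1)=0$, and hence $\Pi_\ell P_h=0$, unless $(h,\ell)=(a+b,a-b)$ for some $(a,b)\in I$. In that case we let $E_{a,b}$ be the range of $\Pi_\ell P_h$ and put $Z_{a,b}=Z$. Then \eqref{eq:eigen} gives (i), and
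\[
Z_{a,b}(1)=(a-b+1)(\phi_{a,b}-\phi_{a+1,b-1}),
\]
where $\phi_{a+1,-1}=0$. (This is an analytic form of the usual count of $\mathfrak{su}(2)$ weights, used in \cite[\S2]{ACMM}.) The last factor is the coefficient of $u^{a+1}v^b$ in $(u-v)\Phi$. Since $(u-v)(1-uv)=u(1-v)^2-v(1-u)^2$,
\[
(u-v)\Phi=\frac{u}{(1-u)^{2n}(1-v)^{2n-2}}-\frac{v}{(1-u)^{2n-2}(1-v)^{2n}}.
\]
The fraction being subtracted has nonnegative coefficients, so
\[
Z_{a,b}(1)\leq(a+1)\binom{a+2n-1}{2n-1}\binom{b+2n-3}{2n-3}.
\]
Now (ii) follows from $\binom{a+k}{k}=\prod_{i=1}^k(1+a/i)\leq(a+1)^k$.
\end{proof}

\section{Zonal functions}\label{s:zonal}

Fix $y\in\Sphere$ and write $\varpi$ for $\varpi(\cdot,y)$. We call a function $f$ on $\Sphere$ \emph{zonal} if $f(x)=g(\langle x,y\rangle)$ for some smooth $g:\Quat\to\C$. The following concentration estimate is the main step of the proof.

\begin{prp}\label{prp:conc}
Let $N\geq1$ and $0\leq\ell\leq N^2$. If $f$ is zonal and
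\[
\Gamma f=\ell(\ell+2)f,\qquad \|\opL f\|_2\leq N^2\|f\|_2,
\]
then, for all $\alpha\in[0,4]$,
\[
\int_\Sphere\varpi^\alpha|f|^2\,d\sigma\lesssim\Bigl(\frac{N}{N+\ell}\Bigr)^{\alpha}\|f\|_2^2.
\]
\end{prp}

It rests on a lemma of linear algebra, which contains \eqref{eq:key}.

\begin{lem}\label{lem:gradient}
Let $x\in\Sphere$, let $g$ be smooth near $q=\langle x,y\rangle$, and let $f=g(\langle\cdot,y\rangle)$. Then
\[
|\nabla_Hf(x)|^2=(1-|q|^2)\,|\nabla g(q)|^2,\qquad
\sum_{\nu=1}^3|T_\nu f(x)|^2\leq|\nabla g(q)|^2.
\]
\end{lem}

\begin{proof}
We may take $g$ real-valued, and regard $v=\nabla g(q)$ as a quaternion. The derivative of $f$ at $x$ in a direction $\xi\in\Quat^n$ is $\Re(\langle\xi,y\rangle\overline v)=\Re\langle\xi,vy\rangle$. So the Euclidean gradient of $f$ is $vy$, which has length $|v|$, and the inequality follows from the orthonormality of the $T_\nu$. The component of $vy$ in $\Quat x$ is $\langle vy,x\rangle x=v\overline qx$, which has length $|v||q|$. The identity now follows from Pythagoras' theorem.
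\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:conc}]
We may assume that $\|f\|_2=1$ and, as $\varpi\leq1$, that $\ell\geq N$. Put $w=\varpi^2=1-|\langle\cdot,y\rangle|^2$. This function is constant on the fibres, so $T_\nu w=0$. It is also smooth on $\Sphere\times\Sphere$, so $|\opL w|\leq2C$ for a constant $C$ depending only on $n$. By Lemma \ref{lem:gradient} and \eqref{eq:form},
\begin{align*}
\ell(\ell+2)\,\|wf\|_2^2
&=\int_\Sphere w^2\,\overline f\,\Gamma f\,d\sigma
=\int_\Sphere w^2\sum_{\nu=1}^3|T_\nu f|^2\,d\sigma\\
&\leq\int_\Sphere w\,|\nabla_Hf|^2\,d\sigma
=\Re\int_\Sphere w\,\overline f\,\opL f\,d\sigma-\frac12\int_\Sphere|f|^2\,\opL w\,d\sigma\\
&\leq N^2\|wf\|_2+C.
\end{align*}
Solving this quadratic inequality and using $\ell\leq N^2$, we get
\[
\|wf\|_2\leq\frac{N^2}{\ell^2}+\frac{\sqrt C}{\ell}\lesssim\frac{N^2}{\ell^2}.
\]
Finally, H\"older's inequality for the probability measure $|f|^2\,d\sigma$ gives
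\[
\int_\Sphere\varpi^\alpha|f|^2\,d\sigma\leq\|wf\|_2^{\alpha/2}\lesssim(N/\ell)^\alpha.\qedhere
\]
\end{proof}

\section{The weighted Plancherel estimate}\label{s:plancherel}

We can now establish hypothesis \ref{h:plancherel}.

\begin{prp}\label{prp:plancherel}
Let $\alpha\in[0,3)$. For all $y\in\Sphere$, all integers $N\geq1$ and all bounded Borel functions $G$ supported in $[0,N]$,
\[
\int_\Sphere|K_{G(\sqrt\opL)}(x,y)|^2\,\varpi(x,y)^\alpha\,d\sigma(x)
\lesssim N^{4n+1-\alpha}\sum_{j=1}^N\sup_{[j-1,j]}|G|^2.
\]
\end{prp}

As in \cite{CS,CKS,ACMM}, the eigenvalues are grouped into the clusters
\[
I_j=\{(a,b)\in I : (j-1)^2\leq\lambda_{a,b}\leq j^2\},\qquad j=1,2,\dots.
\]
If $\lambda_{a,b}\leq j^2$, then the integer $(a+1)(b+1)$ is at most $1+\lambda_{a,b}/4<1+j^2$. Since $b\leq a$, we conclude that
\begin{equation}\label{eq:range}
\lambda_{a,b}\leq j^2\quad\Longrightarrow\quad (a+1)(b+1)\leq j^2\quad\text{and}\quad b+1\leq j.
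\end{equation}

\begin{lem}\label{lem:cluster}
For all $\alpha\in[0,3)$ and $j\geq1$,
\[
\sum_{(a,b)\in I_j}(a+1)^{-\alpha}Z_{a,b}(1)\lesssim j^{4n+1-2\alpha}.
\]
\end{lem}

\begin{proof}
Fix $m=b+1\leq j$. As $a$ varies, $\lambda_{a,b}$ moves in steps of $4(b+n-1)\geq4m$. So at most $1+2j/(4m)\leq2j/m$ values of $a$ give a pair in $I_j$, and each satisfies $a+1\leq j^2/m$. By Proposition \ref{prp:spectrum}(ii), the sum is at most
\[
\sum_{m=1}^j\frac{2j}{m}\Bigl(\frac{j^2}{m}\Bigr)^{2n-\alpha}m^{2n-3}
=2j^{4n+1-2\alpha}\sum_{m=1}^jm^{\alpha-4}.
\]
The last sum is bounded because $\alpha<3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:plancherel}]
By Proposition \ref{prp:spectrum}, $K_{G(\sqrt\opL)}(\cdot,y)$ is the finite sum of the zonal functions
\[
f_\ell=\sum_{\substack{(a,b)\in I\\ a-b=\ell,\ \lambda_{a,b}\leq N^2}}
G\bigl(\sqrt{\lambda_{a,b}}\bigr)\,Z_{a,b}(\langle\cdot,y\rangle).
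\]
These satisfy $\Gamma f_\ell=\ell(\ell+2)f_\ell$ and $\|\opL f_\ell\|_2\leq N^2\|f_\ell\|_2$. For the indices that occur, \eqref{eq:range} shows that $\ell\leq N^2$ and $a+1=\ell+b+1\leq N+\ell$.

On each fibre the $f_\ell$ are spherical harmonics of distinct degrees, and $\varpi$ is constant. Hence the $f_\ell$ are orthogonal in $L^2(\varpi^\alpha d\sigma)$. Proposition \ref{prp:conc} and Lemma \ref{lem:cluster} now give
\begin{align*}
\int_\Sphere|K_{G(\sqrt\opL)}(\cdot,y)|^2\,\varpi^\alpha\,d\sigma
&=\sum_\ell\int_\Sphere|f_\ell|^2\,\varpi^\alpha\,d\sigma
\lesssim\sum_\ell\Bigl(\frac{N}{N+\ell}\Bigr)^\alpha\|f_\ell\|_2^2\\
&\leq N^\alpha\sum_{(a,b)\in I}(a+1)^{-\alpha}Z_{a,b}(1)\,\bigl|G\bigl(\sqrt{\lambda_{a,b}}\bigr)\bigr|^2\\
&\lesssim N^\alpha\sum_{j=1}^Nj^{4n+1-2\alpha}\sup_{[j-1,j]}|G|^2.
\end{align*}
Since $4n+1-2\alpha>0$, we may bound the power of $j$ by the same power of $N$.
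\end{proof}

\section{The multiplier theorem}\label{s:multiplier}

The other hypotheses of Theorem \ref{thm:abstract} are routine. In working with $\delta$ instead of $\varrho$, and in comparing the two, we follow the treatment of the complex sphere in \cite[\S5.1]{Ru} and \cite[\S3]{CCMS}.

\begin{proof}[Proof of Proposition \ref{prp:est}]
The function $\delta$ is symmetric. Moreover $|x-y|^2=2\Re(1-\langle x,y\rangle)$ and $1-\langle x,y\rangle=\langle y-x,y\rangle$, so
\[
|x-y|^2\leq2\delta(x,y)^2\leq2|x-y|.
\]
The identity
\[
1-\langle x,z\rangle=(1-\langle x,y\rangle)+(1-\langle y,z\rangle)+\langle x-y,y-z\rangle
\]
and the Cauchy--Schwarz inequality then give $\delta(x,z)^2\leq(\delta(x,y)+\delta(y,z))^2$. Thus $\delta$ is a bounded metric inducing the usual topology.

\ref{h:doubling} and \ref{h:weight}. It suffices to show that
\begin{equation}\label{eq:volume}
\int_{B(y,r)}\varpi(x,y)^{-\alpha}\,d\sigma(x)\simeq\min\{r^{4n+2-\alpha},1\},
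\end{equation}
since the case $\alpha=0$ implies doubling. The map $x\mapsto q=\langle x,y\rangle$ is the orthogonal projection of $\R^{4n}$ onto $\Quat y\cong\R^4$, so it carries $\sigma$ to a constant multiple of $(1-|q|^2)^{2n-3}\,dq$ on the unit ball. The integral in \eqref{eq:volume} is therefore a constant multiple of
\[
\int_{|q|<1,\ |1-q|<r^2}(1-|q|^2)^{2n-3-\alpha/2}\,dq.
\]
As $2n-3-\alpha/2>-1$, this is a bounded nondecreasing function of $r$, and we may suppose that $r\leq1/2$. Write $q=(1-t)c$ with $0<t<1$ and $c\in S^3$. Then $|1-q|\simeq t+|1-c|$, and a cap of radius $r^2$ in $S^3$ has measure comparable to $r^6$. So the integral is comparable to
\[
r^6\int_0^{r^2}t^{2n-3-\alpha/2}\,dt\simeq r^{4n+2-\alpha}.
\]

\ref{h:sobolev}. Let $k\geq n+1$. By Proposition \ref{prp:spectrum}, the Cauchy--Schwarz inequality and Lemma \ref{lem:cluster} with $\alpha=0$,
\begin{align*}
\|(1+r^2\opL)^{-k}\|_{L^2\to L^\infty}^2
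&\leq\sum_{(a,b)\in I}\frac{Z_{a,b}(1)}{(1+r^2\lambda_{a,b})^{2k}}\\
&\lesssim\sum_{j=1}^\infty\frac{j^{4n+1}}{(1+r^2(j-1)^2)^{2k}}
\lesssim\max\{r^{-4n-2},1\}.
\end{align*}
By \eqref{eq:volume}, the last quantity is comparable to $\sigma(B(y,r))^{-1}$.

\ref{h:fps}. Lemma \ref{lem:gradient} with $g(q)=|1-q|^{1/2}$ shows that, away from $y$,
\[
|\nabla_H\delta(\cdot,y)|^2=\frac{1-|q|^2}{4|1-q|}\leq\frac12.
\]
Integrating along a horizontal curve from $y$ to $x$, starting at its last visit to $y$, we obtain $\delta(x,y)\leq\varrho(x,y)$. Hence \ref{h:fps} follows from \eqref{eq:fps}.

\ref{h:plancherel}. This is Proposition \ref{prp:plancherel}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:MH} and \ref{thm:cpt}]
Given $s>(4n-1)/2$, choose $\alpha\in[0,3)$ with $s>(4n+2-\alpha)/2$. Put $G(\lambda)=F(\lambda^2)$, so that $F(t\opL)=G(\sqrt t\sqrt\opL)$. Under the assumptions of either theorem, $G$ is bounded, by Sobolev's embedding. In view of Proposition \ref{prp:est} and Theorem \ref{thm:abstract}, it only remains to compare the norms of $G$ with those of $F$.

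Squaring is a diffeomorphism of $(0,\infty)$ that turns dilations into dilations, so $\|G\|_{L^2_{s,\sloc}}\lesssim\|F\|_{L^2_{s,\sloc}}$. This proves Theorem \ref{thm:MH}.

For Theorem \ref{thm:cpt}, take $\psi\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$. The map $F\mapsto\psi(\lambda)F(\lambda^2)$ is bounded on $L^2_k$ for each integer $k\geq1$. Indeed, when we differentiate up to $k$ times, the term $\psi(\lambda)(2\lambda)^kF^{(k)}(\lambda^2)$ is controlled in $L^2$ by the substitution $\tau=\lambda^2$, and all other terms involve only the functions $F^{(i)}$ with $i<k$, which are bounded by Sobolev's embedding. By interpolation the map is bounded on $L^2_s$. If $F$ is supported in $[-1,1]$, then so is $G$, and $\|G\|_{L^2_s}=\|\psi G\|_{L^2_s}\lesssim\|F\|_{L^2_s}$, as required.
\end{proof}

\end{document}
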